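\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ei}{\varepsilon_i}
\newcommand{\ej}{\varepsilon_j}
\newcommand{\ek}{\varepsilon_k}
\newcommand{\prV}{{\rm pr}^{(1)}V}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Determination of the Symmetry Group\\ of Lam\'e's System for Guichard Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Lam\'e's system with the Guichard condition, which governs the generic conformally flat hypersurfaces of four-dimensional space forms. Dos Santos and Tenenblat proved that its infinitesimal point symmetries are spanned by the translations, one dilation of the independent variables and one dilation of the dependent variables. We give an elementary proof of this theorem that takes about a page. We use coordinates on the equation manifold that are adapted to one direction at a time, and the form of the generator is then read off from two of the prolonged equations. We also verify that the system is locally solvable, so that the infinitesimal criterion misses no one-parameter group of symmetries.

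\medskip\noindent
{\it Key words:} Lam\'e's system; Guichard nets; conformally flat hypersurfaces; Lie point symmetries

\noindent
{\it 2020 Mathematics Subject Classification:} 58J70; 35B06; 53C42
\end{abstract}

\section{Introduction}

Among the conformally flat hypersurfaces of space forms, those of dimension three are the least understood. In dimension two conformal flatness is no restriction. In dimension $n\geq 4$, Cartan~\cite{Cartan} showed that it is equivalent to the existence of a principal curvature of multiplicity at least $n-1$. In dimension three there are also \emph{generic} examples, whose principal curvatures are pairwise distinct. The simplest are cylinders, cones and rotational hypersurfaces over surfaces of constant curvature, described by Lafontaine~\cite{Lafontaine}.

Hertrich-Jeromin~\cite{Jeromin} showed that generic conformally flat hypersurfaces correspond locally to the triply orthogonal systems studied by Guichard~\cite{Guichard}. Their construction thus amounts to solving Lam\'e's system for three functions subject to $l_1^2-l_2^2+l_3^2=0$. Hertrich-Jeromin and Suyama~\cite{JS} classified the hypersurfaces whose Guichard net is cyclic, Donaldson and Terng~\cite{DT} placed Guichard nets in the theory of $U/K$-systems, and Szewieczek~\cite{Szewieczek} obtained a duality for them.

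Dos Santos and Tenenblat~\cite{ST} computed the Lie point symmetries of the system, and used the invariant solutions to produce hypersurfaces with non-cyclic Guichard net. They found that the only infinitesimal symmetries are the evident translations and dilations. Their proof, modelled on the work of Tenenblat and Winternitz~\cite{TW} on the intrinsic generalized wave and sine-Gordon equations, occupies the appendix of~\cite{ST}. It fixes one rule for eliminating derivatives, expands the total derivatives of the unknown coefficients, distinguishes cases according to the order of the indices, and works through the prolongations of five families of equations. We know of no other proof.

In this paper, we give a short proof of the same theorem, with no a priori assumption on how the coefficients of the generator depend on the variables. Three observations account for the saving.

First, the free derivatives can be chosen anew for each direction $x_k$, in such a way that the total derivative $D_k$ contains only four of the six. The coefficients of the other two in one prolonged equation show at once that the $x_i$-component of the generator depends only on $x_i$. Second, a single differentiation of that same equation shows that the generator acts on each rotation coefficient by a factor, and gives a linear relation among these factors. This relation reduces the action on each $l_i$ to a rescaling. Third, tangency to the Guichard cone forces the three rescalings to agree. No quadratic terms in the derivatives have to be collected, there are no cases, and two of the five families of equations are not prolonged at all in deriving the form of the generator.

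The framework is Lie's infinitesimal method, as presented by Olver~\cite{Olver}. From~\cite{ST} we keep the first-order form of the system and the choice of the two equations to be examined first. The relations \eqref{cocycle} and \eqref{Aeta} below also occur there, late in the computation. No result of~\cite{ST} is used.

In Section~\ref{section2}, we write down the system. In Section~\ref{section3}, we state and prove the theorem. Appendix~\ref{appendix} is not needed for solving the determining equations. It checks the local solvability hypothesis under which Lie's criterion is necessary, a point that is left implicit in~\cite{ST}.

\section{Lam\'e's system and Guichard nets}\label{section2}

Throughout, $i$, $j$, $k$ denote distinct elements of $\{1,2,3\}$, and a formula containing them is asserted for every such choice. There is no summation convention. A comma denotes partial differentiation, and $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,-1,1)$.

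\begin{definition}
Coordinates $x=(x_1,x_2,x_3)$ on an open subset of Euclidean $3$-space form a \emph{Guichard net} if the metric is $\sum_s l_s^2\,dx_s^2$, where $Q(l):=\sum_s\varepsilon_s l_s^2=0$.
\end{definition}

The functions $l_s$ do not vanish, so the rotation coefficients $h_{ij}=l_{i,x_j}/l_j$ are defined. In terms of $l=(l_1,l_2,l_3)$ and $h=(h_{ij})$, Guichard nets are described by \emph{Lam\'e's system of first order}~\cite[Section~3.1]{ST}:
\begin{gather}
Q(l)=0, \label{A}\\
l_{i,x_j}-h_{ij}l_j=0, \label{B}\\
\ei l_{i,x_i}+\ej h_{ji}l_j+\ek h_{ki}l_k=0, \label{C}\\
h_{ij,x_k}-h_{ik}h_{kj}=0, \label{D}\\
h_{ij,x_j}+h_{ji,x_i}+h_{ik}h_{jk}=0, \label{E}\\
\ei h_{ij,x_i}+\ej h_{ji,x_j}+\ek h_{ki}h_{kj}=0. \label{F}
\end{gather}
Here \eqref{D} and \eqref{E} say that the metric is flat, while \eqref{C} and \eqref{F} come from differentiating \eqref{A}. Since \eqref{E} and \eqref{F} are symmetric in $i$ and $j$, each of them represents three equations.

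The graphs of the solutions lie in the $11$-dimensional manifold
\[
M=\big\{(x,l,h)\in\R^3\times\R^3\times\R^6 \;:\; Q(l)=0,\ l_1l_2l_3\neq0\big\}.
\]
Any two of the $l_s$, together with $x$ and $h$, are local coordinates on $M$. We denote by $\E$ the set of $1$-jets over $M$ that satisfy \eqref{B}--\eqref{F}.

\section{The symmetry group of Lam\'e's system}\label{section3}

We begin by recalling Lie's criterion. Consider a smooth vector field on an open subset of $\R^{12}$,
\begin{equation}\label{V}
V=\sum_s\xi^s(x,l,h)\frac{\partial}{\partial x_s}+\sum_s\eta^s(x,l,h)\frac{\partial}{\partial l_s}
+\sum_{r\neq s}\phi^{rs}(x,l,h)\frac{\partial}{\partial h_{rs}} .
\end{equation}
If $u$ is one of the nine dependent variables and $D_k$ is the total derivative with respect to $x_k$, the first prolongation of $V$ acts by
\begin{equation}\label{prolong}
\prV(u_{,x_k})=D_k(Vu)-\sum_s u_{,x_s}D_k\xi^s ,
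\end{equation}
see~\cite[Section~2.3]{Olver}. We call $V$ an \emph{infinitesimal symmetry} if $\prV$, applied to the left-hand side of each of \eqref{A}--\eqref{F}, gives zero on $\E$. This is the criterion used in~\cite{ST}. It holds if and only if the flow of $V$ takes solutions to solutions (see Appendix~\ref{appendix}).

By \eqref{B} and \eqref{C}, we have $D_kQ=0$ on $\E$. Hence, for a function $f(x,l,h)$, the values of $D_kf$ on $\E$ depend only on the restriction of $f$ to $M$. The criterion therefore says nothing about $V$ off the cone $Q=0$. As in~\cite{ST}, coefficients that agree on the cone are identified, and we regard them as functions on (an open subset of) $M$.

\subsection{The infinitesimal generators}

\begin{theorem}[dos Santos and Tenenblat]\label{main}
The vector field \eqref{V} is an infinitesimal symmetry of \eqref{A}--\eqref{F} if and only if, on each connected component of its domain in $M$,
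\begin{equation}\label{answer}
\xi^i=ax_i+a_i,\qquad \eta^i=c\,l_i,\qquad \phi^{ij}=-a\,h_{ij},
\end{equation}
for some real constants $a$, $c$, $a_1$, $a_2$, $a_3$.
\end{theorem}

Integrating these vector fields gives the group.

\begin{corollary}
The connected symmetry group of \eqref{A}--\eqref{F} consists of the transformations
\[
\tilde x=\lambda x+v,\qquad \tilde l=\rho\, l,\qquad \tilde h=\lambda^{-1}h,
\qquad v\in\R^3,\quad \lambda,\rho>0 .
\]
\end{corollary}

The same formulas define symmetries for all nonzero $\lambda$ and $\rho$, since they multiply each equation by a nonzero constant.

\subsection{Obtaining the generators}

We first choose coordinates on $\E$. Equations \eqref{B}--\eqref{D} express all derivatives of $l$, and the six derivatives $h_{ij,x_k}$, as functions on $M$. The other twelve derivatives of $h$ occur in pairs in the six equations \eqref{E}, \eqref{F}, each derivative exactly once. Selecting one member of each pair gives coordinates on the fibres of $\E\to M$. When working with $D_k$, we select
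\begin{equation}\label{free}
h_{ik,x_k},\quad h_{ki,x_k},\quad h_{jk,x_k},\quad h_{kj,x_k}
\qquad\text{and}\qquad h_{ij,x_i},\quad h_{ij,x_j},
\end{equation}
and we use $(x,l_i,l_j,h)$ as coordinates on $M$. For a function $f$ on $M$, equations \eqref{B} and \eqref{D} then give
\begin{equation}\label{Dk}
\begin{split}
D_kf={}&f_{,x_k}+l_k\big(h_{ik}f_{,l_i}+h_{jk}f_{,l_j}\big)
+h_{ik}h_{kj}f_{,h_{ij}}+h_{jk}h_{ki}f_{,h_{ji}}\\
&+\sum_{s\neq k}\big(h_{sk,x_k}f_{,h_{sk}}+h_{ks,x_k}f_{,h_{ks}}\big).
\end{split}
\end{equation}
All arguments below are local. We say that a function on $\E$ is \emph{a function on $M$} if it is constant along the fibres.

\begin{lemma}\label{lemma}
Let $f$ be a function on $M$.
\begin{enumerate}\itemsep=0pt
\item[$a)$] $D_kf$ does not involve the coordinates $h_{ij,x_i}$ and $h_{ij,x_j}$.
\item[$b)$] If $D_kf$ is a function on $M$, then $f$ depends only on $x$, $l$, $h_{ij}$ and $h_{ji}$.
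\item[$c)$] If $D_jf$ and $D_kf$ are both functions on $M$, then $f=f(x,l)$ and
\[
D_kf=f_{,x_k}+l_k\big(h_{ik}f_{,l_i}+h_{jk}f_{,l_j}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part $a)$ is visible in \eqref{Dk}. In $b)$, the four coefficients in the last sum of \eqref{Dk} must vanish. For $c)$, apply $b)$ to both $k$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If \eqref{answer} holds, then $\prV$ multiplies the left-hand side of \eqref{A} by $2c$, those of \eqref{B} and \eqref{C} by $c-a$, and those of \eqref{D}--\eqref{F} by $-2a$. So $V$ is an infinitesimal symmetry. Conversely, let $V$ be any infinitesimal symmetry.

\smallskip
\emph{Step 1: the coefficients $\xi^i$.} The criterion for \eqref{D} reads
\begin{equation}\label{prD}
D_k\phi^{ij}-h_{ij,x_i}D_k\xi^i-h_{ij,x_j}D_k\xi^j-h_{ik}h_{kj}D_k\xi^k
=\phi^{ik}h_{kj}+h_{ik}\phi^{kj}.
\end{equation}
By Lemma~\ref{lemma}\,$a)$, the coordinate $h_{ij,x_i}$ occurs only where it is displayed. Hence $D_k\xi^i=0$ and, exchanging $j$ and $k$, also $D_j\xi^i=0$. By Lemma~\ref{lemma}\,$c)$, $\xi^i$ is independent of $h$ and
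\[
\xi^i_{,x_k}+l_k\big(h_{ik}\xi^i_{,l_i}+h_{jk}\xi^i_{,l_j}\big)=0 .
\]
Thus $\xi^i$ is independent of $l$ and $x_k$, and likewise of $x_j$. So $\xi^i=\xi^i(x_i)$. We write $b_i(x_i)$ for its derivative, and \eqref{prolong} becomes $\prV(u_{,x_k})=D_k(Vu)-b_ku_{,x_k}$.

\smallskip
\emph{Step 2: the coefficients $\phi^{ij}$.} Equation \eqref{prD} is now
\begin{equation}\label{prD2}
D_k\phi^{ij}=\phi^{ik}h_{kj}+h_{ik}\phi^{kj}+b_kh_{ik}h_{kj}.
\end{equation}
By Lemma~\ref{lemma}\,$b)$, the functions $\phi^{ij}$ and $A^{ij}:=\phi^{ij}_{,h_{ij}}$ depend only on $x$, $l$, $h_{ij}$ and $h_{ji}$. By \eqref{Dk}, the variable $h_{kj}$ then enters $D_k\phi^{ij}$ only through the term $h_{ik}h_{kj}A^{ij}$. Differentiating \eqref{prD2} with respect to $h_{kj}$, we get
\[
\phi^{ik}=\big(A^{ij}-A^{kj}-b_k\big)h_{ik}.
\]
The factor in parentheses involves neither $h_{ik}$ nor $h_{ki}$. It therefore equals $A^{ik}$, which involves no other entry of $h$. Hence
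\begin{equation}\label{cocycle}
\phi^{ik}=A^{ik}(x,l)\,h_{ik},\qquad A^{ik}=A^{ij}-A^{kj}-b_k .
\end{equation}

\smallskip
\emph{Step 3: the coefficients $\eta^i$.} The criterion for \eqref{B}, in the form $l_{i,x_k}=h_{ik}l_k$, reads
\[
D_k\eta^i=h_{ik}l_k\big(A^{ik}+b_k+\eta^k/l_k\big).
\]
This holds for both indices different from $i$, so Lemma~\ref{lemma}\,$c)$ applies to each $\eta^i$. Thus none of them depends on $h$, and the left-hand side is $\eta^i_{,x_k}+l_k\big(h_{ik}\eta^i_{,l_i}+h_{jk}\eta^i_{,l_j}\big)$. Comparing coefficients, we find $\eta^i_{,x_k}=\eta^i_{,l_j}=0$, and likewise $\eta^i_{,x_j}=0$. So $\eta^i=\eta^i(x_i,l_i)$, and the coefficient of $h_{ik}$ gives
\begin{equation}\label{Aeta}
A^{ik}=\eta^i_{,l_i}-\eta^k/l_k-b_k .
\end{equation}
When \eqref{Aeta} is substituted for the three terms $A^{ik}$, $A^{ij}$, $A^{kj}$ in \eqref{cocycle}, all that remains is $\eta^k_{,l_k}=\eta^k/l_k$. Therefore
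\[
\eta^k=c_k(x_k)\,l_k,\qquad A^{ik}=c_i-c_k-b_k .
\]

\smallskip
\emph{Step 4: the functions $c_i$ and $b_i$.} The criterion for \eqref{A} says that, on $M$,
\[
0=c_1l_1^2-c_2l_2^2+c_3l_3^2=(c_1-c_2)\,l_1^2+(c_3-c_2)\,l_3^2 .
\]
Since $l_1$ and $l_3$ are independent coordinates, $c_1(x_1)=c_2(x_2)=c_3(x_3)$, and the common value is a constant $c$. Consequently $\phi^{ij}=-b_jh_{ij}$ and $\prV(h_{ij,x_j})=-2b_jh_{ij,x_j}-b_j'h_{ij}$. Modulo functions on $M$, the criterion for \eqref{E} is then
\[
0\equiv-2b_jh_{ij,x_j}-2b_ih_{ji,x_i}\equiv 2(b_i-b_j)\,h_{ij,x_j},
\]
where the second congruence uses \eqref{E} itself. As $h_{ij,x_j}$ is a fibre coordinate, $b_i(x_i)=b_j(x_j)$, and the common value is a constant $a$. This proves \eqref{answer} near each point, and hence on each connected component.
\end{proof}

\begin{remark}
Steps 1--3 show that the flow of $V$ can only reparametrize each $x_i$ and multiply each $l_i$ by a function of $x_i$. These operations are the classical freedom in equations \eqref{B} and \eqref{D}. In Step~4, the Guichard condition makes the three multipliers equal, and \eqref{E} makes the three reparametrizations affine with a common slope.
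\end{remark}

\begin{remark}
Nothing changes if points of the cone with $l_1=0$ or $l_3=0$ are admitted. Away from its vertex the cone is a manifold on which $l_2\neq0$. The smooth functions $\xi^1_{,x_1}$, $\xi^i-x_i\xi^1_{,x_1}$ and $\eta^2/l_2$ have zero differential on a dense subset, so they are locally constant, and \eqref{answer} extends by continuity.
\end{remark}

\appendix

\section{Appendix}\label{appendix}

If $V$ satisfies the criterion, then $\prV$ is tangent to $\E$, so the flow of $V$ takes solutions to solutions. The converse follows from the next proposition: a flow that takes solutions to solutions must then have a prolongation that preserves $\E$, and so $\prV$ is tangent to $\E$.

We claim no novelty for the proposition. Up to signs, \eqref{D}--\eqref{F} is a $U/K$-system~\cite{DT}, and the analytic Cauchy problem for such systems is treated by Terng and Wang~\cite{TerngWang}. For completeness we give a direct proof. It adapts the classical device of propagating Lam\'e's equations off the coordinate planes, which goes back to Darboux~\cite{Darboux}.

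\begin{proposition}
Every point of $\E$ is the $1$-jet of a real analytic local solution of \eqref{A}--\eqref{F}.
\end{proposition}

\begin{proof}
After a translation, the point lies over $x=0$. It is determined by the values of $l$, of $h$, and of $h_{ij,x_i}$ and $h_{ji,x_i}$ for $i<j$. Let $E_{ij}$ and $F_{ij}$ denote the left-hand sides of \eqref{E} and \eqref{F}.

For each pair $i<j$ and each of the two complex roots of $\sigma^2=\ei\ej$, put
\[
z=h_{ij}-\sigma^{-1}h_{ji},\qquad
p=h_{ik}h_{kj}-\sigma^{-1}h_{jk}h_{ki},\qquad
q=\sigma\ei\ek h_{ki}h_{kj}-h_{ik}h_{jk}.
\]
The six functions $z$ are linear coordinates for $h\in\C^6$. Equations \eqref{D} are equivalent to $z_{,x_k}=p$, and
\[
z_{,x_j}-\sigma z_{,x_i}-q=E_{ij}-\sigma\ei F_{ij}.
\]
Let $z^0$ and $z^1$ be the prescribed values of $z$ and $z_{,x_i}$. Listing arguments in the order $x_i,x_j,x_k$, consider the six integral equations
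\[
z(x)=z^0+z^1(x_i+\sigma x_j)+\int_0^{x_j}q\big(x_i+\sigma(x_j-t),\,t,\,0\big)\,dt
+\int_0^{x_k}p(x_i,x_j,t)\,dt
\]
on $\Omega=\{x\in\C^3:|x_1|+|x_2|+|x_3|<r\}$, with integration along segments. Because $|\sigma|=1$, the integrands are evaluated inside $\Omega$. Fix $R$ larger than all the $|z^0|$. Since $p$ and $q$ are quadratic in $h$, for small $r$ the right-hand sides define a contraction of the closed ball of radius $R$ in the space of bounded holomorphic maps $\Omega\to\C^6$. Let $h$ be its fixed point. By uniqueness $\overline{h(\bar x)}=h(x)$, so $h$ is real for real $x$.

This $h$ has the prescribed data at the origin and satisfies \eqref{D}. Moreover, $E_{ij}=F_{ij}=0$ on the plane $x_k=0$. Differentiating and using \eqref{D}, we obtain
\[
E_{ij,x_k}=h_{ik}E_{jk}+h_{jk}E_{ik},\qquad
F_{ij,x_k}=h_{ki}F_{jk}+h_{kj}F_{ik}.
\]
Integration from $x_k=0$ shows that if all the $E_{ij}$ and $F_{ij}$ are $O(|x|^m)$ at the origin, then they are $O(|x|^{m+1})$. Being analytic, they vanish identically.

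Finally, \eqref{B} and \eqref{C} form a linear system of total differential equations for $l$, whose compatibility conditions are \eqref{D} and \eqref{F}. By the Frobenius theorem it has a solution with the prescribed value at the origin. Along this solution $Q(l)$ is constant, hence zero.
\end{proof}

\end{document}
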